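\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.7,vscale=0.72,centering]{geometry}
\usepackage{amssymb}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\m}{\bar{\mu}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[Reaction-diffusion equations with Poisson noise]{A short proof of
  well-posedness for stochastic reaction-diffusion equations with
  multiplicative Poisson noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of a theorem of Marinelli and R\"ockner on
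  generalized mild solutions to reaction-diffusion equations with
  monotone polynomial drift and multiplicative Poisson noise. The
  maximal inequality in $L_p$ on which the original proof rests is
  replaced by the triangle inequality, applied path by path to noises
  with finitely many jumps. The argument also needs fewer assumptions
  on the semigroup.
\end{abstract}

\maketitle

\section{Introduction}
This note gives a short proof of the main well-posedness theorem of
Marinelli and R\"ockner \cite[Thm.~12]{MR}. The theorem deals with the
equation
\begin{equation}     \label{eq:mult}
  du(t) + Au(t)\,dt + f(u(t))\,dt
  = \eta u(t)\,dt + \int_Z G(t,z,u(t-))\,\m(dt,dz), \quad u(0)=x,
\end{equation}
in $L_2(D)$, where $D$ is a bounded open subset of a Euclidean space,
$-A$ generates a contraction semigroup, $f$ is a continuous increasing
function growing at most like $|r|^d$, and $\m$ is a compensated
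Poisson measure. It asserts that, for Lipschitz $G$ and square
integrable $x$, there is exactly one generalized mild solution, and
that this solution is a Lipschitz function of $x$.

The difficulty is that $f$ does not act in $L_2(D)$, so approximate
solutions have to be bounded in $L_{2d}(D)$. In \cite{MR} this is done
by subtracting the stochastic convolution from the unknown. The
convolution then enters the nonlinearity and must be estimated in
$L_{2d^2}(D)$. This requires a maximal inequality, which is derived
from the Bichteler-Jacod inequality and from Fendler's dilation theorem
for positive semigroups on $L_p$. After that, $A$ is regularized and
the equation is tested with the duality map of $L_{2d}(D)$. Later work
takes a similar route. The extension to additive Wiener and Poisson
noise in \cite{M} uses the same maximal inequality, and Bignamini and
Priola \cite{BP}, who treat additive L\'evy noise, subtract the
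convolution and need it to be c\`adl\`ag in a smaller Banach space.
Other methods apply to different classes of equations: the drift in
\cite{SZ} is defined on the whole Hilbert space, and the operator $A$
in \cite{MS} has a variational structure.

Our starting point is that generalized solutions arise by continuous
extension of the solution map, so the equation has to be solved only
for a dense set of data. We take bounded noise coefficients that vanish
outside a set of finite intensity. Path by path, the noise is then an
$L_{2d}(D)$-valued measure of finite variation, and there is no need to
subtract it: its variation controls the $L_{2d}$ norm of the solution,
by the triangle inequality and an induction on Picard iterates. The
bound deteriorates as the intensity grows. This does no harm, because
the final limit is taken in $L_2(D)$, where $f$ drops out by
monotonicity. In the resulting proof a) no maximal inequality and no
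stochastic calculus is used outside Hilbert spaces; b) the operator $A$
is never regularized, and a single energy inequality gives convergence,
uniqueness and continuous dependence; c) the semigroup need not be
positive, nor act on $L_{2d^2}(D)$.

The individual ingredients are known. The overall scheme (additive
noise, extension by density, fixed point) is that of \cite{MR}, where
the same truncation of the data appears, although its finite variation
is not exploited. Solving equations with finitely many jumps path by
path is classical; see \cite[Ch.~IV]{IW} and, for accretive drift and
uncompensated noise, Nerlich \cite{N}. The energy inequality is
Zangeneh's It\^o-type inequality \cite{Z} (see also \cite{MR2}). We
derive it by the dilation method of Hausenblas and Seidler \cite{HS},
also known as the method of the moving frame \cite{FTT}. Our handling
of Yosida approximations comes from the deterministic theory \cite{B}.

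The whole proof is in Section \ref{sec:wp}, and it ends with Theorem
\ref{thm:main}. It uses no result of \cite{MR}. Besides basic
stochastic integration, it relies on Davis' inequality and on
Sz.-Nagy's dilation theorem, both recalled where they are needed.

We write $H:=L_2(D)$, with norm $|\cdot|$ and scalar product
$\ip{\cdot}{\cdot}$, and we use the same symbol for a function on
$\erre$ and for its superposition operator. For $p \in [2,\infty]$, the
norm $|\cdot|_p$ of $L_p(D)$ is regarded as a function from $H$ to
$[0,\infty]$. By duality it is a supremum of continuous linear forms.
Hence it is lower semicontinuous, and $|\int\phi|_p \leq \int|\phi|_p$
for Bochner integrals in $H$. If $\kappa$ is a scalar or
operator-valued function and $\theta$ is a measure on $[0,T]$, we set
\[
(\kappa*\theta)(t) := \int_{[0,t]} \kappa(t-s)\,\theta(ds).
\]
A function $g$ is identified with the measure $g(s)\,ds$.

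\section{Well-posedness}     \label{sec:wp}
Fix $T>0$ and a stochastic basis
$(\Omega,\mathcal{F},(\mathcal{F}_t),\P)$ satisfying the usual
conditions, with predictable $\sigma$-field $\mathcal{P}$. Let
$(Z,\mathcal{Z},m)$ be a $\sigma$-finite measure space and
$Z_t:=(0,t]\times Z$. Let $\mu$ be an $(\mathcal{F}_t)$-Poisson measure
on $Z_T$ with compensator $\Leb\otimes m$, and $\m:=\mu-\Leb\otimes m$.
The data belong to the spaces
\[
\LL_2 := L_2(\Omega,\mathcal{F}_0,\P;H), \qquad
\GG := L_2(\Omega\times Z_T,\mathcal{P}\otimes\mathcal{Z},
           \P\otimes\Leb\otimes m;H).
\]
Solutions are sought in the Banach space $\HH_2(T)$ of adapted
c\`adl\`ag $H$-valued processes with
$\|u\|_2^2:=\E\sup_{t\leq T}|u(t)|^2<\infty$. The following
assumptions are in force throughout.
\begin{itemize}
\item[(A1)] The operator $-A$ generates a strongly continuous
  contraction semigroup $S$ on $H$, the function $f:\erre\to\erre$ is
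  continuous and nondecreasing, and $\eta\in\erre$.
\item[(A2)] For some $p\in[2,\infty]$, one has $|S(t)v|_p\leq|v|_p$ for
  all $t\geq 0$ and $v\in L_p(D)$, and $f$ maps bounded subsets of
  $L_p(D)$ into bounded subsets of $H$.
\end{itemize}
We may and do assume $\eta\geq 0$: otherwise replace $f(r)$ by
$f(r)-\eta r$ and $\eta$ by $0$.

\begin{rmk}
  In \cite{MR} one has $|f(r)|\leq N(1+|r|^d)$ for some $d\geq 1$, and
  $S$ is a positive contraction semigroup on both $L_{2d}(D)$ and
  $L_{2d^2}(D)$. Thus (A2) holds with $p=2d$. If $S$ is contractive in
  $L_\infty(D)$, then (A2) holds with $p=\infty$ whatever the growth
  of $f$.
\end{rmk}

\subsection{Additive noise}
For $(x,G)\in\LL_2\times\GG$ we first study the equation
\begin{equation}     \label{eq:add}
  du(t) + Au(t)\,dt + f(u(t))\,dt
  = \eta u(t)\,dt + \int_Z G(t,z)\,\m(dt,dz), \quad u(0)=x.
\end{equation}

\begin{defi}
  A process $u\in\HH_2(T)$ is a mild solution of \eqref{eq:add} if
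  $f(u)\in L_1(0,T;H)$ almost surely and, for every $t\leq T$, almost
  surely
  \begin{equation}     \label{eq:mild}
    u(t) = S(t)x + \int_0^t S(t-s)\big(\eta u(s)-f(u(s))\big)\,ds
    + \int_{Z_t} S(t-s)G(s,z)\,\m(ds,dz).
  \end{equation}
  It is a generalized mild solution if it is the limit in $\HH_2(T)$ of
  mild solutions $u_n$ whose data $(x_n,G_n)$ converge to $(x,G)$ in
  $\LL_2\times\GG$.
\end{defi}

\begin{rmk}     \label{rmk:def}
  The integrability of $f(u)$ makes precise, as in \cite{MR2}, the
  requirement of \cite{MR} that the integrals in \eqref{eq:mild} exist.
  The mild solutions of \cite{MR} have this property. Asking for
  c\`adl\`ag paths is no restriction, by Lemma \ref{lm:energy}. The
  definition in \cite{MR} also requires that $u_n(t)\in L_{2d}(D)$,
  that $\E|x_n|_{2d}^{2d}<\infty$, and that
  \[
  \E\int_0^T \Big[ \int_Z |G_n|_q^q\,dm
  + \Big(\int_Z |G_n|_q^2\,dm\Big)^{q/2} \Big]\,dt < \infty,
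  \qquad q=2d^2.
  \]
  We prove uniqueness without these conditions, and we prove existence
  with approximations that satisfy them when $p=2d$. The results below
  therefore hold for either definition.
\end{rmk}

We begin with the energy inequality. For $G=0$ it is a deterministic
statement about a function $b\in L_1(0,T;H)$.

\begin{lemma}     \label{lm:energy}
  Let $(x,G)\in\LL_2\times\GG$, and let $b$ be a progressively
  measurable process with paths in $L_1(0,T;H)$. Then
  \[
  y(t) := S(t)x + (S*b)(t) + \int_{Z_t} S(t-s)G(s,z)\,\m(ds,dz)
  \]
  has a c\`adl\`ag modification which satisfies, almost surely for all
  $t\leq T$,
  \[
  |y(t)|^2 \leq |x|^2 + 2\int_0^t \ip{y(s)}{b(s)}\,ds
  + 2\int_{Z_t} \ip{y(s-)}{G(s,z)}\,\m(ds,dz) + \int_{Z_t} |G|^2\,d\mu.
  \]
\end{lemma}
\begin{proof}
  Sz.-Nagy's theorem \cite[Thm.~I.8.1]{NF} provides a separable Hilbert
  space $\bar H\supset H$ and a strongly continuous unitary group $U$
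  on $\bar H$ such that $S(t)v=\pi U(t)v$ for $v\in H$ and $t\geq 0$,
  where $\pi$ is the orthogonal projection onto $H$. Consider the
  c\`adl\`ag semimartingale
  \[
  Y(t) := x + \int_0^t U(-s)b(s)\,ds + \int_{Z_t} U(-s)G(s,z)\,\m(ds,dz).
  \]
  Then $\pi U(t)Y(t)$ is a c\`adl\`ag modification of $y(t)$, and
  $|y(t)|\leq|Y(t)|$. It\^o's formula for the square of the norm (see
  \cite{Met}) reads
  \[
  |Y(t)|^2 = |x|^2 + 2\int_0^t \ip{Y(s)}{U(-s)b(s)}\,ds
  + 2\int_{Z_t} \ip{Y(s-)}{U(-s)G}\,d\m + \int_{Z_t} |G|^2\,d\mu.
  \]
  The claim follows because $\ip{Y(s)}{U(-s)v}=\ip{y(s)}{v}$ for all
  $v\in H$, and likewise for the left limits.
\end{proof}

Together with the monotonicity of $f$, this yields an estimate in which
$f$ does not appear.

\begin{lemma}     \label{lm:stab}
  There is a constant $N_0=N_0(\eta,T)$ such that any two mild
  solutions $u^1$, $u^2$ of \eqref{eq:add}, with data $(x_1,G_1)$ and
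  $(x_2,G_2)$, satisfy, for all $t\leq T$,
  \begin{equation}     \label{eq:stab}
    \E\sup_{s\leq t}|u^1(s)-u^2(s)|^2 \leq N_0\Big( \E|x_1-x_2|^2
    + \E\int_0^t\!\!\int_Z |G_1-G_2|^2\,dm\,ds \Big).
  \end{equation}
\end{lemma}
\begin{proof}
  Set $y:=u^1-u^2$, $G:=G_1-G_2$ and $b:=\eta y-f(u^1)+f(u^2)$. Since
  $\ip{y}{b}\leq\eta|y|^2$, Lemma \ref{lm:energy} gives
  \[
  |y(t)|^2 \leq |x_1-x_2|^2 + 2\eta\int_0^t |y(s)|^2\,ds + 2M(t) + Q(t),
  \]
  where $M(t):=\int_{Z_t}\ip{y(s-)}{G}\,d\m$ and
  $Q(t):=\int_{Z_t}|G|^2\,d\mu$. Davis' inequality
  \cite[Thm.~26.12]{K} states that
  $\E\sup_{s\leq t}|M(s)|\leq c\,\E[M](t)^{1/2}$ for every real local
  martingale starting at zero, with a universal constant $c$. Here
  $[M](t)\leq Q(t)\sup_{s\leq t}|y(s)|^2$. Hence, writing
  $\phi(t):=\E\sup_{s\leq t}|y(s)|^2$, Young's inequality yields
  \[
  2\,\E\sup_{s\leq t}|M(s)| \leq \tfrac12\phi(t) + 2c^2\,\E Q(t).
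  \]
  As $\phi$ is finite, we obtain
  \[
  \phi(t) \leq 2\,\E|x_1-x_2|^2 + (2+4c^2)\,\E Q(t)
  + 4\eta\int_0^t\phi(s)\,ds.
  \]
  Since $\E Q(t)=\E\int_0^t\!\int_Z|G|^2\,dm\,ds$, Gronwall's lemma
  gives \eqref{eq:stab} with $N_0=(2+4c^2)e^{4\eta T}$.
\end{proof}

Let us call the data $(x,G)$ \emph{elementary} if there are a constant
$n$ and a set $B\in\mathcal{Z}$ with $m(B)<\infty$ such that
$|x|_\infty\leq n$ and $|G(t,z)|_\infty\leq n\mathbf{1}_B(z)$
identically. The next proposition is the only place where (A2) is used.

\begin{prop}     \label{prop:elem}
  For elementary data, equation \eqref{eq:add} has a mild solution $u$,
  and $\sup_{t\leq T}|u(t)|_p<\infty$ almost surely.
\end{prop}
\begin{proof}
  Since $G$ is bounded and $m(B)<\infty$, the stochastic integral in
  \eqref{eq:mild} is the difference of two Lebesgue integrals. We can
  therefore fix $\omega$ such that $\mu((0,T]\times B)<\infty$ and
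  write \eqref{eq:mild} as
  \begin{equation}     \label{eq:det}
    u = S*\big(\nu+\eta u-f(u)\big),
  \end{equation}
  where the $H$-valued measure
  \[
  \nu(dt) := x\,\delta_0(dt) + \int_B G(t,z)\,\mu(dt,dz)
  - \int_B G(t,z)\,m(dz)\,dt
  \]
  consists of finitely many atoms and a bounded density. Choose a
  constant $a$, independent of $\omega$, that bounds $|x|_p$,
  $|G(t,z)|_p$ and the $L_p$ norm of the constant function $f(0)$. With
  $e_\alpha(t):=e^{\alpha t}$, set
  \[
  \sigma := a\big( \delta_0 + \mu(\,\cdot\times B)
            + (m(B)+1)\,\Leb \big),
  \qquad \rho := e_\eta*\sigma.
  \]
  Thus $\sigma$ dominates the variation of $\nu$ in the norm
  $|\cdot|_p$ plus $|f(0)|_p\,\Leb$. The function $\rho$ is increasing,
  and $\rho(T)$ is a square integrable random variable, because
  $\mu((0,T]\times B)$ has a Poisson law.

  For $\lambda>0$ let $J_\lambda:=(I+\lambda f)^{-1}$, which is a
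  $1$-Lipschitz function on $\erre$, and let
  $f_\lambda:=(I-J_\lambda)/\lambda=f\circ J_\lambda$ be the Yosida
  approximation of $f$. The identity $r=J_\lambda(r+\lambda f(r))$
  shows that $|f_\lambda(r)|\leq|f(r)|$.

  \smallskip\noindent
  \textsl{Step 1.} We construct a c\`adl\`ag function $u_\lambda$ such
  that
  \begin{equation}     \label{eq:reg}
    u_\lambda = S*\big(\nu+\eta u_\lambda-f_\lambda(u_\lambda)\big),
    \qquad |u_\lambda(t)|_p\leq\rho(t) \quad \text{for all } t\leq T.
  \end{equation}
  Put $k:=1/\lambda$, so that $-f_\lambda=kJ_\lambda-kI$. The idea is
  to absorb the term $-kI$ into the semigroup
  $S_k(t):=e^{-kt}S(t)$. The elementary identity
  $e_\alpha=e_{-k}+(\alpha+k)\,e_{-k}*e_\alpha$, used with
  $\alpha=\eta$ and with $\alpha=0$, gives
  \begin{equation}     \label{eq:res}
    \rho = e_{-k}*\sigma + (\eta+k)\,e_{-k}*\rho,
    \qquad S = S_k + k\,S*S_k.
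  \end{equation}
  Define c\`adl\`ag functions $v_j:[0,T]\to H$ by
  \[
  v_0 := 0, \qquad
  v_{j+1} := S_k*\big(\nu+\eta v_j+kJ_\lambda v_j\big).
  \]
  The map $\eta I+kJ_\lambda$ is $(\eta+k)$-Lipschitz on $H$, so
  $|v_{j+1}(t)-v_j(t)|\leq\sup|v_1|\,((\eta+k)t)^j/j!$, and $v_j$
  converges uniformly to some $u_\lambda$. Moreover
  $k|J_\lambda 0|=|f_\lambda(0)|\leq|f(0)|$, whence
  \[
  |\eta r+kJ_\lambda r| \leq (\eta+k)|r| + |f(0)|, \qquad r\in\erre.
  \]
  If $|v_j|_p\leq\rho$ on $[0,T]$, then (A2), the triangle inequality
  and \eqref{eq:res} yield
  \[
  |v_{j+1}|_p \leq e_{-k}*\sigma + (\eta+k)\,e_{-k}*\rho = \rho.
  \]
  By induction and lower semicontinuity, $|u_\lambda|_p\leq\rho$.
  Finally, $u_\lambda=S_k*\theta$ with
  $\theta:=\nu+\eta u_\lambda+kJ_\lambda u_\lambda$. The second
  identity in \eqref{eq:res} and Fubini's theorem give
  $S*\theta=u_\lambda+k\,S*u_\lambda$, which is the equation in
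  \eqref{eq:reg}.

  \smallskip\noindent
  \textsl{Step 2.} We show that $u_\lambda$ converges as
  $\lambda\to 0$. Set $g_\lambda:=f_\lambda(u_\lambda)$. By
  \eqref{eq:reg} and (A2),
  \[
  |g_\lambda(t)| \leq |f(u_\lambda(t))| \leq
  K := \sup\big\{ |f(v)| :\, |v|_p\leq\rho(T) \big\} < \infty.
  \]
  Since $u_\lambda=J_\lambda u_\lambda+\lambda g_\lambda$ and
  $g_\lambda=f(J_\lambda u_\lambda)$, the monotonicity of $f$ implies,
  for $\lambda,\varepsilon>0$,
  \[
  \ip{g_\lambda-g_\varepsilon}{u_\lambda-u_\varepsilon}
  \geq \ip{g_\lambda-g_\varepsilon}
          {\lambda g_\lambda-\varepsilon g_\varepsilon}
  \geq -2K^2(\lambda+\varepsilon).
  \]
  The difference $y:=u_\lambda-u_\varepsilon$ satisfies
  $y=S*(\eta y-g_\lambda+g_\varepsilon)$, so the deterministic case of
  Lemma \ref{lm:energy} gives
  \[
  |y(t)|^2 \leq 4K^2T(\lambda+\varepsilon) + 2\eta\int_0^t|y(s)|^2\,ds.
  \]
  By Gronwall's lemma, $u_\lambda$ converges in $H$, uniformly on
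  $[0,T]$, to a c\`adl\`ag function $u$. Again
  $|u(t)|_p\leq\rho(T)$, hence also $|f(u(t))|\leq K$.

  \smallskip\noindent
  \textsl{Step 3.} We identify the limit. One has
  $J_\lambda u_\lambda=u_\lambda-\lambda g_\lambda\to u$ in
  $L_2((0,T)\times D)$, so $g_\lambda\to f(u)$ in measure by the
  continuity of $f$. As $(g_\lambda)$ is bounded in
  $L_2((0,T)\times D)$, it converges to $f(u)$ weakly in this space.
  For each $t$, the map $g\mapsto(S*g)(t)$ is bounded and linear from
  $L_2((0,T)\times D)$ to $H$, hence weakly continuous. Letting
  $\lambda\to 0$ in \eqref{eq:reg} we obtain \eqref{eq:det}.

  Now let $\omega$ vary. The processes $v_j$ are adapted, hence so are
  their pointwise limits $u_\lambda$, and so is $u$. Since $D$ is
  bounded and $\sup_{t\leq T}|u(t)|_p\leq\rho(T)\in L_2(\Omega)$, we
  conclude that $u\in\HH_2(T)$.
\end{proof}

\begin{prop}     \label{prop:gen}
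  For every $(x,G)\in\LL_2\times\GG$, equation \eqref{eq:add} has a
  unique generalized mild solution $\Psi(x,G)$. It is the limit of mild
  solutions with elementary data, and \eqref{eq:stab} holds for
  $u^i=\Psi(x_i,G_i)$, $i=1,2$.
\end{prop}
\begin{proof}
  Let $\tau_n(r):=(-n)\vee r\wedge n$, and choose sets $B_n\uparrow Z$
  with $m(B_n)<\infty$. The data $(\tau_nx,\mathbf{1}_{B_n}\tau_nG)$
  are elementary, and they converge to $(x,G)$ by dominated
  convergence. By Proposition \ref{prop:elem}, the set of data for
  which a mild solution exists is thus dense in $\LL_2\times\GG$. By
  Lemma \ref{lm:stab}, on this set the mild solution is unique and is a
  Lipschitz function of the data. This function has a unique continuous
  extension $\Psi:\LL_2\times\GG\to\HH_2(T)$, which inherits
  \eqref{eq:stab}. By definition, $u$ is a generalized mild solution if
  and only if $u=\Psi(x,G)$.
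\end{proof}

\subsection{Multiplicative noise}
We now turn to \eqref{eq:mult}, with a
$\mathcal{P}\otimes\mathcal{Z}\otimes\mathcal{B}(H)$-measurable
coefficient $G:\Omega\times Z_T\times H\to H$. This includes the
superposition operators considered in \cite{MR}. For $v\in\HH_2(T)$,
write $G[v](s,z):=G(s,z,v(s-))$. As in \cite{MR}, a process
$u\in\HH_2(T)$ is a generalized mild solution of \eqref{eq:mult} if
$G[u]\in\GG$ and $u$ is a generalized mild solution of \eqref{eq:add}
with data $(x,G[u])$.

\begin{thm}     \label{thm:main}
  Assume \emph{(A1)} and \emph{(A2)}. Suppose that $G[0]\in\GG$, and
  that there is a nonnegative $h\in L_1(0,T)$ such that, for all
  $v,w\in\HH_2(T)$ and almost all $s$,
  \begin{equation}     \label{eq:lip}
    \E\int_Z |G(s,z,v(s-))-G(s,z,w(s-))|^2\,m(dz)
    \leq h(s)\,\E|v(s-)-w(s-)|^2.
  \end{equation}
  Then, for every $x\in\LL_2$, equation \eqref{eq:mult} has a unique
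  generalized mild solution $u\in\HH_2(T)$, and the map $x\mapsto u$ is
  Lipschitz from $\LL_2$ to $\HH_2(T)$.
\end{thm}
\begin{proof}
  The hypotheses imply that $G[v]\in\GG$ for every $v\in\HH_2(T)$. The
  generalized mild solutions of \eqref{eq:mult} are therefore the fixed
  points of the map $\Phi_x(v):=\Psi(x,G[v])$ on $\HH_2(T)$. Introduce
  the equivalent norm
  \[
  \|v\|_*^2 := \sup_{t\leq T}\frac{1}{\gamma(t)}\,
               \E\sup_{s\leq t}|v(s)|^2,
  \qquad \gamma(t) := \exp\Big( 2N_0\int_0^t h(s)\,ds \Big).
  \]
  By Proposition \ref{prop:gen} and \eqref{eq:lip}, for
  $x,x'\in\LL_2$ and $v,w\in\HH_2(T)$,
  \[
  \E\sup_{s\leq t}\big|\Phi_x(v)(s)-\Phi_{x'}(w)(s)\big|^2
  \leq N_0\,\E|x-x'|^2 + \|v-w\|_*^2\int_0^t N_0h(s)\gamma(s)\,ds.
  \]
  The last integral equals $(\gamma(t)-1)/2$, and $\gamma\geq 1$. Hence
  \[
  \|\Phi_x(v)-\Phi_{x'}(w)\|_*^2
  \leq N_0\,\E|x-x'|^2 + \tfrac12\|v-w\|_*^2.
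  \]
  Taking $x=x'$ shows that $\Phi_x$ is a strict contraction, so it has
  a unique fixed point $u_x$. Taking $v=u_x$ and $w=u_{x'}$ gives
  \[
  \|u_x-u_{x'}\|_2^2 \leq \gamma(T)\,\|u_x-u_{x'}\|_*^2
  \leq 2N_0\gamma(T)\,\E|x-x'|^2. \qedhere
  \]
\end{proof}

\begin{rmk}
  (i) The condition $G[0]\in\GG$ is implicit in \cite{MR}. It is also
  necessary, since it follows from \eqref{eq:lip} as soon as
  $G[u]\in\GG$ for one process $u\in\HH_2(T)$.

  \smallskip\noindent
  (ii) In \cite[Thm.~12]{MR} the Lipschitz condition is displayed for
  points of $H$, with an expectation on the left-hand side only, and
  the proof applies it to processes in the form \eqref{eq:lip}. The
  first form implies the second if $G$ is not random, or more generally
  if the inequality holds for each $\omega$ without the expectation.
  For random $G$, testing only on non-random points would make the
  statement false. Indeed, let $A=0$, $f=0$, $\eta=0$, $x=1$, $m(Z)=1$
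  and $G(s,z,v)=\xi v$, where $\xi$ is $\mathcal{F}_0$-measurable with
  $\E\xi^2<\infty$ and $\E e^{T\xi^2}=\infty$. By the It\^o isometry, a
  solution would satisfy
  $\E[\,|u(T)|^2\,|\,\mathcal{F}_0]=|x|^2e^{T\xi^2}$, so it could not
  belong to $\HH_2(T)$.

  \smallskip\noindent
  (iii) Two intermediate results of \cite{MR} have independent interest
  and are not recovered here, because the theorem does not need them.
  These are the maximal inequality \cite[Lemma~4]{MR} and the existence
  of mild, rather than generalized, solutions for all data in the class
  described in Remark \ref{rmk:def} \cite[Prop.~7]{MR}. Also, the proof
  of Proposition \ref{prop:elem} is specific to jump noise, as nonzero
  Wiener integrals never have finite variation.
\end{rmk}

\end{document}
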